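\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}{Open question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Num}{\operatorname{num}}
\newcommand{\Max}{\operatorname{maxenvy}}
\newcommand{\Tot}{\operatorname{total}}
\newcommand{\Sub}{\operatorname{subsidy}}
\newcommand{\out}{\operatorname{out}}

\title{Minimum-Envy House Allocations\\ and the Limits of their Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In house allocation, each of $n$ agents receives one of $m\geq n$ houses. The
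existence of an envy-free allocation can be decided in polynomial time. When
there is none, one may minimise the number of envious agents, the maximum envy,
the total envy, or the subsidy needed to eliminate envy.

We determine the approximability of all four problems up to a factor $n^{\eps}$.
For every $\eps>0$, each of them is NP-hard to approximate within $n^{1-\eps}$.
For the first three this holds with strict rankings. On the other hand, the total
envy can be approximated within $2n\ln n$, and the other objectives within $n$.

We also show that minimising the total envy is NP-hard with binary valuations.
Thus this problem, whose complexity was left open by Madathil, Misra and Sethia,
is hard both for rankings and for binary valuations.
\end{abstract}

\section{Introduction}

Let $[n]$ be a set of $n\geq2$ agents and $H$ a set of $m\geq n$ houses. Agent
$i$ has a rational value $v_i(h)\geq0$ for each house $h$. She has a
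\emph{strict ranking} if her $m$ values are distinct. An \emph{allocation} is an
injective map $A:[n]\to H$, and the houses in its image are \emph{allocated}.
Agent $i$ \emph{envies} agent $j$ if $v_i(A(j))>v_i(A(i))$. We consider four
measures of the distance between an allocation and envy-freeness.

\begin{definition}\label{def:objectives}
Let $e_i(A)$ be the number of agents whom $i$ envies in $A$. Put
\[
\Num(A):=|\{i:e_i(A)>0\}|,\qquad
\Max(A):=\max_i e_i(A),\qquad
\Tot(A):=\sum_i e_i(A).
\]
Let $\Sub(A)$ be the minimum of $\sum_i p_i$ over all payments
$p_1,\dots,p_n\geq0$ such that $v_i(A(i))+p_i\geq v_i(A(j))+p_j$ for all $i,j$.
It is $\infty$ if there are no such payments.
\end{definition}

The difficulty lies in deciding which houses stay empty. Suppose that two agents
rank three houses as $x\succ y\succ z$ and $x\succ z\succ y$. Whoever receives
$x$ is envied, while leaving $x$ empty permits an envy-free allocation. Gan,
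Suksompong and Voudouris \cite{gan} showed that, by repeatedly discarding
contested houses, one finds an envy-free allocation in polynomial time whenever
there is one.

Often there is none. For instance, if all agents have the same strict ranking,
then every allocation has $n-1$ envious agents and total envy $\binom n2$. Exact
minimisation is known to be NP-hard for $\Num$ \cite{kms}, for $\Max$ \cite{mms}
and for $\Sub$ \cite{choo}. For $\Tot$, the complexity was left open by Madathil,
Misra and Sethia \cite{mms}. This leaves two questions.
\begin{itemize}
\item Can the total envy be minimised in polynomial time?
\item If some allocation is almost envy-free, can a comparably good allocation be
found efficiently?
\end{itemize}

\subsection{Hardness of approximation}

Unless $\mathrm P=\mathrm{NP}$, both answers are negative. Our main result is the
following gap.

\begin{theorem}\label{thm:gap}
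For every $\eps\in(0,1/2)$, it is NP-hard to distinguish between the following
cases, for instances with polynomially bounded integer values:

(a) some allocation $A$ has $\Tot(A)\leq n^{\eps}$ and $\Sub(A)\leq n^{\eps}$;

(b) every allocation $A$ has $\Num(A)\geq n^{1-\eps}$.

\noindent If the condition on the subsidy is dropped from (a), the same holds for
strict rankings.
\end{theorem}

The maximum envy needs a separate, much simpler, reduction.

\begin{theorem}\label{thm:max}
For every $\eps\in(0,1)$, it is NP-hard to distinguish instances with strict
rankings in which some allocation has $\Max(A)\leq1$ from those in which every
allocation has $\Max(A)>n^{1-\eps}$.
\end{theorem}

Every allocation satisfies $\Num(A)\leq\Tot(A)$. With integer values, every
envious agent must be paid at least $1$, so also $\Num(A)\leq\Sub(A)$. Theorem
\ref{thm:gap} (applied with $\eps/3$) and Theorem \ref{thm:max} therefore give:

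\begin{corollary}\label{cor:hard}
For every $\eps\in(0,1)$, each of the four objectives in Definition
\ref{def:objectives} is NP-hard to approximate within a factor $n^{1-\eps}$.
\end{corollary}

For the total envy, exact minimisation remains hard with only two values.

\begin{theorem}\label{thm:binary}
Minimising $\Tot$ is NP-hard even if all values are in $\{0,1\}$.
\end{theorem}

Theorem \ref{thm:gap} rests on a construction of monotone circuits, given in
Section \ref{sec:circuits}. It uses explicit expander graphs, and does not use
the PCP theorem. The three theorems are proved in Section \ref{sec:hardness}.

\subsection{Approximation algorithms}

The exponent in Corollary \ref{cor:hard} is optimal for all four objectives.

\begin{theorem}\label{thm:algos}
There are deterministic polynomial-time algorithms that approximate

(a) the minimum of $\Tot$ within a factor $2n\ln n$;

(b) the minima of $\Num$ and of $\Max$ within a factor $n$;

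(c) the minimum of $\Sub$ within a factor $n$.
\end{theorem}

Part (b) is an immediate consequence of \cite{gan}, and is listed for
completeness. The same reasoning gives only a quadratic factor for $\Tot$, and no
factor at all for $\Sub$. Section \ref{sec:algos} contains the algorithms, and
Section \ref{sec:open} lists some remaining questions.

The closest earlier result is due to Kamiyama, Manurangsi and Suksompong
\cite{kms}. Assuming the Small Set Expansion Hypothesis, they proved that
\emph{maximising} the number of non-envious agents is hard to approximate within
$n^{1-\eps}$. Such a bound does not transfer to minimising the number of envious
agents. We know of no earlier NP-hardness result with a polynomial factor for any
of the four objectives. Appendix \ref{sec:related} discusses the earlier work and
the origins of the techniques.

\section{Monotone circuits with a large gap}\label{sec:circuits}

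A \emph{monotone circuit} is an acyclic directed graph whose vertices, called
\emph{gates}, are inputs, AND gates or OR gates. Inputs have no predecessors. The
other gates may have any number of predecessors; an empty AND is true and an
empty OR is false. One gate without successors is the \emph{output}. The circuit
\emph{accepts} a set $S$ of inputs if the output is true when exactly the inputs
in $S$ are true.

Throughout this section, $r\geq15$ is a fixed integer and $\varphi$ is a 3-CNF
formula with $\nu$ variables. Let $b$ be the least power of two that is at least
$\nu$, at least the number of clauses, and at least a sufficiently large constant
depending only on $r$. All constructions take time polynomial in $b$.

\subsection{Unbalanced expanders}

We use the expanders of Guruswami, Umans and Vadhan in the following form.

\begin{lemma}[\cite{guv}]\label{lem:guv}
Let $b\geq 2$ and $q$ be powers of two, and let $d,e$ be positive integers with
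$q\geq deb$. There are $\F_2$-linear maps $\Gamma_y:\F_q^d\to\F_q^e$, for
$y\in\F_q$, which can be evaluated in time polynomial in $q$, such that every
$P\subseteq\F_q^d$ satisfies
\[
\bigl|\{(y,\Gamma_y(p)): y\in\F_q,\ p\in P\}\bigr|\ \geq\ \min(|P|,b^e).
\]
\end{lemma}

In detail, identify $\F_q^d$ with the polynomials of degree less than $d$, fix an
irreducible polynomial $Q$ of degree $d$, and let
\[
\Gamma_y(p):=\bigl((p^{b^j}\bmod Q)(y)\bigr)_{j=0}^{e-1}.
\]
Theorem 3.3 of \cite{guv} states that, for $|P|\leq b^e$, the set in the lemma
has size at least $(q-(d-1)(b-1)e)\,|P|$, which is at least $|P|$. The maps are
$\F_2$-linear because $b$ is a power of the characteristic, as noted by
Cheraghchi \cite{cheraghchi}. The polynomial $Q$ can be found deterministically
in polynomial time \cite{shoup}.

\subsection{A circuit with a polynomial gap}

\begin{lemma}\label{lem:base}
One can construct a monotone circuit $C$ with at most $b^{8r}$ gates, whose
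output is an AND gate, such that:

(a) if $\varphi$ is satisfiable, then $C$ accepts some set of at most $b^4$
inputs;

(b) if $\varphi$ is unsatisfiable, then every set accepted by $C$ has at least
$2b^r$ inputs.
\end{lemma}

The inputs encode the prefixes of an assignment. A small set of inputs contains
the encodings of only a few prefixes, so some short fingerprint tells them all
apart. The circuit tries every fingerprint function, and keeps track of the
prefixes through their fingerprints.

\begin{proof}
\textbf{Inputs and candidates.}
Apply Lemma \ref{lem:guv} with $q=b^3$, $d=\nu$ and $e=r+1$. Regard assignments
as vectors in $\F_2^\nu\subseteq\F_q^\nu$, and let $u_1,\dots,u_\nu$ be the unit
vectors. The inputs are $x(i,y,z)$, for $i\in[\nu]$, $y\in\F_q$ and
$z\in\F_q^{r+1}$. A set $S$ of inputs determines sets of \emph{candidates}:
$P_0:=\{0\}$, and
\[
P_i:=\bigl\{p+\beta u_i:\ p\in P_{i-1},\ \beta\in\F_2,\
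x(i,y,\Gamma_y(p+\beta u_i))\in S\text{ for all }y\in\F_q\bigr\}.
\]

Let $K$ be the field with $b^{2r+3}$ elements. For $s\in K$, define the
\emph{fingerprint} $f_s(p):=\sum_{j=1}^{\nu}p_js^{j-1}$. For a clause $c$, let
$\pi_c$ be the projection of $\F_2^\nu$ to the variables of $c$. Call the maps
$\Gamma_y$ and $\pi_c$ \emph{views}. Fingerprints and views are $\F_2$-linear.

\textbf{Gates.}
There is a gate $G_{s,i}(\psi,a,z)$ for all $s,a\in K$, $0\leq i\leq\nu$, every
view $\psi$ and every $z$ in the codomain of $\psi$. For $i=0$ it is a constant,
true if and only if $a=0$ and $z=0$. For $i\geq1$ and $\beta\in\F_2$, let
\begin{align*}
E_{s,i}(a,\beta)&:=\bigwedge_{y\in\F_q}\ \bigvee_{z\in\F_q^{r+1}}
 \Bigl(G_{s,i-1}(\Gamma_y,a,z)\wedge x(i,y,z+\beta\Gamma_y(u_i))\Bigr),\\
G_{s,i}(\psi,a,z)&:=\bigvee_{\beta\in\F_2}
 \Bigl(E_{s,i}(a+\beta f_s(u_i),\beta)\wedge
 G_{s,i-1}\bigl(\psi,a+\beta f_s(u_i),z+\beta\psi(u_i)\bigr)\Bigr).
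\end{align*}
The output is
\[
\bigwedge_{s\in K}\ \bigvee_{a\in K}\ \bigwedge_{\text{clauses }c}\
\bigvee_{z\text{ satisfying }c}G_{s,\nu}(\pi_c,a,z).
\]
There are $b^{4r+6}$ pairs $(s,a)$, at most $b+1$ values of $i$, at most $b^3+b$
views and at most $b^{3r+3}$ values of $z$. So the number of gates is
$O(b^{7r+13})$, which is at most $b^{8r}$.

\textbf{Meaning of the gates.}
Fix a set $S$ of inputs and an element $s\in K$. We claim:
\begin{itemize}
\item[(i)] $G_{s,i}(\psi,f_s(p),\psi(p))$ is true for every $p\in P_i$ and every
view $\psi$;
\item[(ii)] if $f_s$ is injective on each of $P_0,\dots,P_\nu$, then no other
gate $G_{s,i}(\psi,a,z)$ is true.
\end{itemize}
Both hold for $i=0$, and we proceed by induction on $i$.

For (i), write $p=p'+\beta u_i$ with $p'\in P_{i-1}$. The choices
$z=\Gamma_y(p')$ show that $E_{s,i}(f_s(p'),\beta)$ is true. By linearity, the
term for $\beta$ in $G_{s,i}(\psi,f_s(p),\psi(p))$ is then true.

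For (ii), suppose that the term for $\beta$ in $G_{s,i}(\psi,a,z)$ is true, and
put $a':=a+\beta f_s(u_i)$. By induction, some $p'\in P_{i-1}$ has $f_s(p')=a'$
and $\psi(p')=z+\beta\psi(u_i)$. No other element of $P_{i-1}$ has fingerprint
$a'$. Hence, for each $y$, the gate $G_{s,i-1}(\Gamma_y,a',z')$ is true only for
$z'=\Gamma_y(p')$. Since $E_{s,i}(a',\beta)$ is true, it follows that
$x(i,y,\Gamma_y(p'+\beta u_i))\in S$ for all $y$. So $p:=p'+\beta u_i$ lies in
$P_i$, and it has $f_s(p)=a$ and $\psi(p)=z$.

\textbf{Part (a).}
Let $p$ satisfy $\varphi$, and let $p^{(i)}:=\sum_{j\leq i}p_ju_j$. Let $S$
consist of the $\nu q\leq b^4$ inputs $x(i,y,\Gamma_y(p^{(i)}))$. Then
$p\in P_\nu$. By (i), the choices $a=f_s(p)$ and $z=\pi_c(p)$ make the output
true.

\textbf{Part (b).}
Suppose that $C$ accepts a set $S$ with $|S|<2b^r$. For $i\geq1$, Lemma
\ref{lem:guv} gives $\min(|P_i|,b^{r+1})\leq|S|$, so $|P_i|<2b^r$. Two distinct
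assignments have the same fingerprint for fewer than $\nu$ values of $s$. So the
number of $s$ for which $f_s$ fails to be injective on some $P_i$ is less than
$\nu\cdot2b^{2r}\cdot\nu\leq|K|$. Fix any other $s$.

As the output is true, (ii) yields an $a\in K$ such that every clause is
satisfied by some element of $P_\nu$ with fingerprint $a$. There is only one such
element, so it satisfies $\varphi$.
\end{proof}

\subsection{Amplifying the gap}

Lemma \ref{lem:base} is not yet sufficient, for two reasons. First, its gap is a
small power of the size of the circuit. Second, in a house allocation, envious
agents will be able to override any gate, and not only the inputs. The next
definition accounts for this.

\begin{definition}\label{def:support}
An AND gate has one \emph{term}, the set of all its predecessors. An OR gate has
a term $\{g'\}$ for each predecessor $g'$. An input has no terms.

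A \emph{support} is a set $T$ of gates that contains the output. A gate $g\in T$
is \emph{justified} if one of its terms is contained in $T$, and
\emph{unjustified} otherwise. Given positive integer weights $w(g)$, the
\emph{cost} of $T$ is the total weight of its unjustified gates.
\end{definition}

\begin{lemma}\label{lem:amplified}
One can construct a weighted monotone circuit $C^*$ of total weight at most
$b^{r^2+9r}$ with the following properties. Its output is an AND gate of weight
$b^{r^2}$, its inputs have weight $1$, and every successor of an input is an AND
gate of weight $b^r$. Moreover:

(a) if $\varphi$ is satisfiable, then there is a support with at most $b^{15r}$
gates in which only inputs are unjustified;

(b) if $\varphi$ is unsatisfiable, then every support costs at least
$b^{r^2}/2$.
\end{lemma}

\begin{proof}
Let $C$ be the circuit of Lemma \ref{lem:base}, let $I$ be its set of inputs, and
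put $\ell:=b^r$. We compose $C$ with itself $r$ times, using expanders to keep
the number of copies small.

\textbf{Levels.}
Let $\kappa$ be the least power of two with $\kappa\geq2r^4$, and put
$q:=\kappa b$. We may assume $b\geq\kappa^{r^2+1}$. Let $U_0$ be a singleton, and
let $U_j:=\F_q\times\F_q^{rj}$ for $1\leq j\leq r$. Then $q\leq b^2$ and
$|U_j|\leq b^2\ell^j$ for all $j$.

For $1\leq j\leq r$ we have $|U_{j-1}\times I|\leq b^{r^2+7r+2}\leq q^{2r^2}$, so
we can identify $U_{j-1}\times I$ with a subset of $\F_q^{2r^2}$. Apply Lemma
\ref{lem:guv} with $d=2r^2$ and $e=rj$. It gives each pair
$(u,x)\in U_{j-1}\times I$ a set of $q$ \emph{neighbours} in $U_j$, such that any
$\ell^j$ pairs have at least $\ell^j$ neighbours altogether.

\textbf{The circuit.}
For each $j<r$ and $u\in U_j$, take a copy $C_u$ of $C$, and denote its output by
$\out(u)$. For each $u\in U_r$, take a single input gate $\out(u)$. Turn the
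input $x$ of $C_u$ into an AND gate whose predecessors are the gates $\out(u')$,
for all neighbours $u'$ of $(u,x)$. The output of $C^*$ is the output of the copy
at level $0$.

Give every gate at level $j$ the weight $\ell^{r-j}$. The total weight is at most
$(r+1)b^2\ell^rb^{8r}\leq b^{r^2+9r}$. The claims about the output, the inputs
and their successors hold by construction.

\textbf{Part (a).}
Let $S\subseteq I$ be accepted by $C$, with $|S|\leq b^4$. Put $R_0:=U_0$, and
let $R_j$ be the set of neighbours of $R_{j-1}\times S$. Then $|R_j|\leq b^{6j}$.
For each $j<r$ and $u\in R_j$, put into $T$ the copies in $C_u$ of all gates that
are true in $C$ on $S$. Add the inputs $\out(u)$ for $u\in R_r$. These inputs are
the only unjustified gates of $T$, and $|T|\leq(r+1)b^{6r}b^{8r}\leq b^{15r}$.

\textbf{Part (b).}
Suppose that a support $T$ costs less than $\ell^r/2$. We show by induction on
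$j$ that $\out(u)\in T$ for at least $\ell^j$ elements $u\in U_j$. This holds for
$j=0$.

Assume it for some $j<r$. Each gate at level $j$ has weight $\ell^{r-j}$, so
fewer than $\ell^j/2$ copies at this level contain an unjustified gate. Hence
more than $\ell^j/2$ copies $C_u$ have their output in $T$ and contain no
unjustified gate. For such a copy, let $S_u$ be the set of $x\in I$ whose gate in
$C_u$ belongs to $T$. By induction along a topological order, every gate of $C_u$
that belongs to $T$ is true in $C$ on $S_u$. So $C$ accepts $S_u$, and
$|S_u|\geq2\ell$.

We have found at least $\ell^{j+1}$ pairs $(u,x)$ whose gates are justified
members of $T$. They have at least $\ell^{j+1}$ neighbours $u'$, and each of
these has $\out(u')\in T$. This completes the induction.

For $j=r$, we conclude that $T$ contains $\ell^r$ inputs. Inputs are never
justified, so $T$ costs at least $\ell^r$, a contradiction.
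\end{proof}

\section{Application to house allocation}\label{sec:hardness}

\subsection{Envious agents, total envy and subsidy}

We turn the circuit $C^*$ of Lemma \ref{lem:amplified} into a house allocation
instance.
\begin{itemize}
\item Each gate $g$ has a \emph{team} of agents. It consists of one agent if $g$
is an input, and of $w(g)+1$ agents otherwise.
\item Each agent $i$ in the team of $g$ \emph{owns} a \emph{term house} $(i,t)$
for every term $t$ of $g$. Unless $g$ is the output, she also owns a \emph{spare
house}. Ownership is only a label, and does not restrict the allocations.
\item If $g$ is not the output, $D_g$ is the set of all term houses $(i,t)$ with
$g\in t$. If $g$ is the output, $D_g$ is the set of all houses owned by agents
outside its team.
\end{itemize}
Every agent owns a house, so $m\geq n$. No house in $D_g$ is owned by the team of
$g$. An agent in this team has the following values.
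\begin{itemize}
\item Each of her own term houses is worth $|D_g|+2$.
\item If $g$ is not an input, the houses of $D_g$ are worth $2,3,\dots,|D_g|+1$,
in an order common to the team. If $g$ is an input, each is worth $2$.
\item Her own spare house is worth $1$, and all remaining houses are worth $0$.
\end{itemize}

Informally, allocating a term house creates a demand for all gates in that term.
The team of a demanded gate becomes envious, unless one of its own term houses is
allocated too.

\begin{lemma}\label{lem:complete}
Let $T$ be a support in which only inputs are unjustified. Then some allocation
$A$ has $\Tot(A)\leq|T|^2(b^r+1)$ and $\Sub(A)\leq|T|$. In this allocation, no
agent is indifferent between her house and another allocated house.
\end{lemma}

\begin{proof}
For each non-input gate $g\in T$, choose a term $t\subseteq T$ of $g$, and give
each agent $i$ of its team the house $(i,t)$. Give all other agents their spare
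houses. This is possible since the output is in $T$.

An agent who receives a term house strictly prefers it to every other allocated
house. If $g\notin T$, then no house of $D_g$ is allocated, and neither is any
term house of its team. So its agents value all other allocated houses at $0$.
There remain the agents of the inputs $g\in T$. Such an agent values her house at
$1$, the allocated houses of $D_g$ at $2$, and the other allocated houses at $0$.
The allocated houses of $D_g$ are held by teams of successors of $g$ that lie in
$T$. So she envies at most $|T|(b^r+1)$ agents. This proves the bound on
$\Tot(A)$ and the last claim.

Pay $1$ to the agent of each input in $T$, and nothing to the others. A paid
agent now has utility $2$, and values every other house with its payment at no
more than $2$. An unpaid agent strictly preferred her house to all other
allocated houses. Since the values are integers, a payment of $1$ does not make
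her envious.
\end{proof}

\begin{lemma}\label{lem:sound}
For every allocation $A$, there is a support of cost at most $2\Num(A)$.
\end{lemma}

\begin{proof}
Let $T$ consist of the output and of all gates $g$ for which some house of $D_g$
is allocated.

Let $g\in T$ be an unjustified gate that is not an input. No term house $(i,t)$
of its team is allocated, since that would imply $t\subseteq T$. Some house of
$D_g$ is allocated; for the output, this is because every allocated house is now
in $D_g$. The whole team strictly prefers the best allocated house of $D_g$ to
every other allocated house. At most one member holds it, so at least $w(g)$
members are envious. Teams are disjoint, so the gates of this kind have total
weight at most $\Num(A)$.

Now let $g\in T$ be an input. If its agent is envious, charge $g$ to her.
Otherwise she holds a house $(i,t)\in D_g$. Agent $i$ belongs to the team of an
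AND gate, so $(i,t)$ is her only term house, and she strictly prefers it to all
other houses. Thus $i$ is envious, and we charge $g$ to $i$. No agent is charged
twice. So $T$ contains at most $\Num(A)$ inputs, each of weight $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Fix an integer $r\geq32/\eps$. Given a 3-CNF formula $\varphi$, construct the
instance above. Its size and its values are polynomial in $b$, and
\[
b^{r^2}\leq n\leq 2b^{r^2+9r}\leq b^{r^2+9r+1}.
\]
If $\varphi$ is satisfiable, Lemmas \ref{lem:amplified}(a) and \ref{lem:complete}
give an allocation whose total envy and subsidy are at most
$b^{32r}\leq n^{32/r}\leq n^{\eps}$. If $\varphi$ is unsatisfiable, Lemmas
\ref{lem:amplified}(b) and \ref{lem:sound} show that every allocation has
\[
\Num(A)\geq b^{r^2}/4\geq b^{r^2-1}\geq n^{1-10/r}\geq n^{1-\eps}.
\]

To obtain strict rankings, break all ties arbitrarily. This removes no envy from
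any allocation. By the last claim of Lemma \ref{lem:complete}, it adds no envy to
the allocation constructed there.
\end{proof}

\begin{remark}
Every gate of $C^*$ has at most $b^{8r}$ terms, so $m\leq n^{1+\eps}$. Hence the
hardness factor can also be written as $m^{1-\eps}$. Dividing all values by the
largest one shows that Corollary \ref{cor:hard} holds for values in $[0,1]$.
\end{remark}

\subsection{Maximum envy}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Let $\varphi$ be a 3-CNF formula with $\nu$ variables and $\gamma$ clauses. Put
$\tau:=(4(2\nu+\gamma))^{\lceil1/\eps\rceil}$. Each literal and each clause gets
a team of $4\tau$ agents. Then $n\leq\tau^{1+\eps}$, so $\tau>n^{1-\eps}$.

Each clause agent owns one house for each literal of her clause. Let $D_\lambda$
be the set of all these houses that correspond to the literal $\lambda$. Each
literal agent owns a spare house. Finally, for each variable $x$ and each
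$j\in[4\tau]$, there is a \emph{pair house} for the $j$-th agent of $x$ and the
$j$-th agent of $\neg x$.

Fix one linear order of all houses, and use it within each of the following
groups. A clause agent ranks her own houses first, and then the rest. An agent of
the literal $\lambda$ ranks her pair house first, then $D_\lambda$, then her
spare house, and then the rest.

Suppose that $\varphi$ has a satisfying assignment. Give the agents of true
literals their pair houses, and the agents of false literals their spare houses.
Give each clause agent her own house for some true literal. An agent of a false
literal envies only the holder of her pair house, and nobody else is envious.

Conversely, suppose that $\Max(A)<\tau$. Consider the team of a clause. Those
members none of whose own houses is allocated all rank the allocated houses in
the same way. There are at most $\tau$ of them, since otherwise the one with the
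worst house envies $\tau$ others. So at least $3\tau$ houses owned by this team
are allocated. Hence the clause contains a literal $\lambda$ that is
\emph{heavy}, meaning that at least $\tau$ houses of $D_\lambda$ are allocated.

An agent of a heavy literal $\lambda$ must hold either her pair house or one of
the $\tau$ best allocated houses of $D_\lambda$. So at least $3\tau$ agents of
$\lambda$ hold their pair houses. A variable has only $4\tau$ pair houses, so its
two literals cannot both be heavy. Making all heavy literals true therefore
satisfies $\varphi$.
\end{proof}

\subsection{Total envy with binary valuations}

\begin{proof}[Proof of Theorem \ref{thm:binary}]
We reduce from deciding whether a graph has a clique of a given odd size
$k=2c+1\geq3$. Put $K:=\binom k2=ck$, and assume that the graph has at least $K$
edges. Say that an agent \emph{likes} the houses that she values at $1$.

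There is a house for each edge. Each vertex has $c$ agents, who like the houses
of the edges at that vertex. Each edge has $K+2$ agents, who like only its house.
Add $n-K$ houses that nobody likes. We claim that the clique exists if and only
if some allocation has total envy at most $K(K+2)$.

Given a clique, orient its edges so that every vertex has out-degree $c$. Give
the agents of each clique vertex the houses of its outgoing edges, and give
everybody else a house that nobody likes. The envious agents are those of the $K$
clique edges, and each envies one agent.

Conversely, consider an allocation with total envy at most $K(K+2)$. At least $K$
edge houses are allocated, and each makes at least $K+1$ of its edge agents
envious. As $(K+1)^2>K(K+2)$, exactly $K$ are allocated. Suppose that their edges
cover $t$ vertices, and that $z$ of them are held by agents of the same edge.
Then $K(K+2)-z$ edge agents and at least $ct-(K-z)$ vertex agents are envious.
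Hence $ct\leq K$, that is, $t\leq k$. So the $\binom k2$ edges form a clique.
\end{proof}

\section{Algorithms for finding allocations with little envy}\label{sec:algos}

This section proves Theorem \ref{thm:algos}. As in \cite{gan}, the algorithms
maintain a set $H'$ of remaining houses and delete houses from it.

\subsection{Total envy}

Algorithm \ref{alg:total} is a serial dictatorship that chooses its order
greedily. To handle ties, an agent who has had her turn receives a list of
equally good houses, and her house is fixed only at the end.

Let $P$ be the set of agents who have had their turn, and $L_i\subseteq H'$ their
lists. A \emph{placement} is an injective map $\mu:P\to H'$ with $\mu(i)\in L_i$
for all $i\in P$. A house is \emph{blocked} if every placement uses it. All
blocked houses can be found from one maximum matching. They form the set $X_L$ in
the partition of Aigner-Horev and Segal-Halevi \cite{ahsh}, when the houses are
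taken as the side $X$.

\begin{algorithm}[ht]
\caption{Finding an allocation with small total envy}\label{alg:total}
\begin{algorithmic}[1]
\REQUIRE An instance and an integer $k\geq0$.
\STATE Let $H':=H$.
\STATE\label{step:restart} If $|H'|<n$, report failure. Otherwise let
$P:=\emptyset$.
\WHILE{$P\neq[n]$}
\STATE Let $B$ be the set of blocked houses. For each $i\notin P$, let $F_i$ be
the set of her best houses in $H'\setminus B$, and let $E_i\subseteq B$ be the
set of houses in $H'$ that she values strictly more.
\STATE If some house lies in more than $2k$ of the sets $E_i$, $i\notin P$,
delete it from $H'$ and go to step \ref{step:restart}.
\STATE Choose $i\notin P$ with the smallest $|E_i|$. Let $L_i:=F_i$, and add $i$
to $P$.
\ENDWHILE
\STATE Return a placement.
\end{algorithmic}
\end{algorithm}

Inside the loop, $|B|\leq|P|<|H'|$, so $F_i$ is non-empty. A placement always
exists: when $i$ joins $P$, any given house of $F_i$ is avoided by some placement
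of the earlier agents. Until the next restart, a blocked house stays blocked,
since every placement restricts to a placement of the earlier agents. There are
at most $m$ restarts, so the running time is polynomial.

\begin{lemma}\label{lem:blocked}
Let $A$ be an allocation that uses only houses of $H'$. At any point of the loop,
at most $\Num(A)$ agents $j\notin P$ have $A(j)\in B$.
\end{lemma}

\begin{proof}
Choose a placement $\mu$ that agrees with $A$ on as many agents as possible. For
an agent $j\notin P$ with $A(j)\in B$, put $j_0:=j$, and put
$j_{t+1}:=\mu^{-1}(A(j_t))$ for as long as $\mu$ uses $A(j_t)$. The partial map
$\mu^{-1}\circ A$ is injective and takes its values in $P$. So these sequences
are finite, and those of different agents $j$ are disjoint.

Let $i=j_t$ be the last agent of such a sequence. Since $A(j)$ is blocked,
$t\geq1$ and $i\in P$. The house $A(i)$ is not used by $\mu$. So it is not
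blocked, and it was not blocked when $i$ joined $P$. Hence
$v_i(\mu(i))\geq v_i(A(i))$. If equality held, then $A(i)$ would be in $L_i$, and
moving $i$ to $A(i)$ would contradict the choice of $\mu$. So
$v_i(A(j_{t-1}))=v_i(\mu(i))>v_i(A(i))$. Thus every sequence ends at an agent who
is envious in $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algos}(a)]
Suppose that some allocation $A$ has $\Num(A)\leq k$. We claim that no house of
$A$ is ever deleted, so that the algorithm does not fail. Assume that all houses
of $A$ are still in $H'$, and let $h$ be one of them. If $h\in E_i$, then either
$A(i)\in B$, or $A(i)\in H'\setminus B$ and $i$ is envious in $A$. The first case
covers at most $k$ agents by Lemma \ref{lem:blocked}, and the second covers at
most $k$ agents by assumption. So $h$ is not deleted.

Now suppose that the algorithm returns an allocation, and consider its last pass
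through the agents. When $|P|=t$, we have
$\sum_{i\notin P}|E_i|\leq2k|B|\leq2kt$. So the chosen agent has
$|E_i|\leq2kt/(n-t)$. In the end she envies only holders of houses in this set
$E_i$. The total envy is therefore at most
\[
2k\sum_{t=0}^{n-1}\frac{t}{n-t}=2kn\sum_{j=2}^{n}\frac1j\leq2kn\ln n.
\]
Run the algorithm for $k=0,1,\dots,n$, and stop at the first success. This occurs
for some $k\leq\min_A\Num(A)\leq\min_A\Tot(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algos}(b)]
If an envy-free allocation exists, the algorithm of part (a), or that of
\cite{gan}, finds one. Otherwise both objectives lie between $1$ and $n$ on every
allocation.
\end{proof}

\subsection{Subsidy}

Let $H'\subseteq H$ with $|H'|\geq n$. Given prices $q:H'\to\mathbb R_{\geq0}$,
agent $i$ \emph{demands} the houses $h\in H'$ that maximise $v_i(h)-q(h)$. The
prices are \emph{competitive} if some allocation gives every agent a house that
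she demands. By the theory of assignment markets, there is a coordinate-wise
least competitive price vector, and it can be computed in polynomial time
together with such an allocation \cite{dgs,leonard}.%
\footnote{The cited papers allow an agent to buy nothing. Adding a large constant
to all values makes this option irrelevant.}

\begin{algorithm}[ht]
\caption{Finding an allocation with a small subsidy}\label{alg:subsidy}
\begin{algorithmic}[1]
\STATE Let $H':=H$.
\WHILE{$|H'|\geq n$}
\STATE Compute the least competitive prices $q$ on $H'$, and a corresponding
allocation $\mu$.
\STATE Record $\mu$ with the payments $p_i:=\max_{h\in H'}q(h)-q(\mu(i))$.
\STATE Delete a house of highest price from $H'$.
\ENDWHILE
\STATE Return a record with the smallest total payment.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:prices}
Let $A$ be an allocation that uses only houses of $H'$, and suppose that payments
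$p_i\in[0,\beta]$ make it envy-free. Then the least competitive prices $q$ on
$H'$ satisfy $q(A(i))\leq\beta$ for all $i$.
\end{lemma}

\begin{proof}
Put $q^*(A(i)):=\beta-p_i\in[0,\beta]$. Let $\delta$ be the maximum of $q-q^*$
over the houses of $A$, and let $Z$ be the set of houses attaining it. Suppose
that $\delta>0$. If agent $i$ demands a house $h\in Z$ at the prices $q$, then
\[
v_i(A(i))-q(A(i))\ \geq\ v_i(A(i))-q^*(A(i))-\delta\ \geq\
v_i(h)-q^*(h)-\delta\ =\ v_i(h)-q(h).
\]
Both inequalities must be equalities. So $A(i)\in Z$, and $i$ demands $A(i)$.

Give every agent who demands a house of $Z$ her house in $A$. Give every other
agent her house in an allocation corresponding to $q$; that house lies outside
$Z$. The result is an allocation. If all prices in $Z$ are lowered by the same
sufficiently small amount, they stay non-negative, and every agent still demands
her house. This contradicts the minimality of $q$. Hence $\delta\leq0$.
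\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algos}(c)]
In every record of Algorithm \ref{alg:subsidy}, the payments are non-negative and
eliminate envy. Let $A$ be an optimal allocation, and put $\beta:=\Sub(A)$. The
loop ends with $n-1$ houses, so some iteration is the first to delete a house of
$A$. In that iteration, the highest price is at most $\beta$, by Lemma
\ref{lem:prices}. Its record has total payment at most $n\beta$.
\end{proof}

\section{Open problems}\label{sec:open}

\subsection{Binary valuations}

The proof of Lemma \ref{lem:sound} needs a team to rank the houses of $D_g$
strictly. With binary valuations, the team could avoid envy by occupying several
of these houses. Theorem \ref{thm:binary} rules out only exact algorithms.

\begin{open}
How well can the number of envious agents and the total envy be approximated when
all values are in $\{0,1\}$?
\end{open}

\subsection{Lower-order factors}

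Our bounds determine the exponent of $n$, but not the exact order of growth. The
logarithm in Theorem \ref{thm:algos}(a) comes from the late turns, when few
agents remain to choose from.

\begin{open}
Is there an $O(n)$-approximation for the total envy? Is there an
$o(n)$-approximation for the number of envious agents that improves on $n$ by
more than a polylogarithmic factor?
\end{open}

\appendix
\section{Related work}\label{sec:related}

\subsection{Earlier results on the four objectives}

Gan et al.\ \cite{gan} decide whether the optimum is zero. Kamiyama et al.\
\cite{kms} prove that maximising the number of non-envious agents is NP-hard for
binary valuations, which is the same as minimising $\Num$ exactly. Their
conditional inapproximability result for general valuations concerns the quantity
$n-\Num(A)$. In Theorem \ref{thm:gap}, by contrast, the good instances have
almost no envy, and the only assumption is $\mathrm P\neq\mathrm{NP}$.

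Madathil et al.\ \cite{mms} study $\Num$, $\Max$ and $\Tot$ under the names
optimal, egalitarian and utilitarian house allocation. They give hardness results
for the first two, as well as parameterised algorithms and algorithms for
restricted preferences. Choo et al.\ \cite{choo} prove that minimising the
subsidy is NP-hard. Dai et al.\ \cite{dai} extend this to binary valuations, by a
reduction from Minimum $k$-Union.

\subsection{Origins of the techniques}

Section \ref{sec:circuits} concerns a variant of the Minimum Monotone Satisfying
Assignment problem, whose inapproximability was studied by Alekhnovich et al.\
\cite{abmp} and by Dinur and Safra \cite{ds}. Amplifying a gap by substituting a
formula into its own variables appears in \cite{abmp}. Umans \cite{umans} used
dispersers to encode witnesses by sparse sets, and obtained polynomial gaps for
related minimisation problems. Marx \cite{marx} used perfect hashing inside
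monotone circuits to prove parameterised inapproximability. Replicating gates, so
that they are expensive to override, is familiar from reductions to Target Set
Selection \cite{chen,cnw}. The proofs above do not rely on the results of these
papers.

The treatment of ties in Algorithm \ref{alg:total} is that of Svensson's serial
dictatorship \cite{svensson}. Lemma \ref{lem:prices} is a form of the known fact
that adding objects to an assignment market does not raise its least prices
\cite{dg}.

\end{document}
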